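\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}(\Rn)}
\newcommand{\Plog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\Sn}{\mathcal{S}(\Rn)}
\newcommand{\SSn}{\mathcal{S}'(\Rn)}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\Mup}{M^{u(\cdot)}_{\p}}
\newcommand{\Xq}{X(\ell_\q)}
\newcommand{\FX}{F^{\w}_{X,\q}}
\newcommand{\fX}{f^{\w}_{X,\q}}
\newcommand{\EE}[1]{\mathcal{E}^{\w,u(\cdot)}_{\p,#1}}
\newcommand{\num}{{\nu,m}}
\newcommand{\norm}[2]{\left\|#1\,\middle|\,#2\right\|}
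\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Triebel-Lizorkin-Morrey spaces with measurable $q$]{Variable exponent Triebel-Lizorkin-Morrey spaces without regularity of the exponent $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the variable exponent Triebel-Lizorkin and Triebel-Lizorkin-Morrey spaces are independent of the resolution of unity, and are characterized by maximal functions, local means, atoms and molecules, for every measurable exponent $q$ bounded away from zero. No continuity, no limit at infinity and no upper bound is needed. For bounded $q$ we also find a necessary and sufficient condition for a Triebel-Lizorkin space built on a function lattice to be well defined, and this condition does not involve $q$. In contrast, the convolution inequality of Diening, H\"ast\"o and Roudenko and the usual duality do require some regularity. We characterize the exponents $q$ for which they hold for all $p$, and show that the optimal modulus of continuity is $1/\log\log(1/t)$.
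\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of which exponents can be allowed in the Triebel-Lizorkin spaces $F^{s(\cdot)}_{\p,\q}$ of Diening, H\"ast\"o and Roudenko \cite{DHR09}, and in their Morrey versions $\EE{\q}$, introduced and decomposed into atoms and molecules by Caetano and Kempka \cite{CK20,CK21}.

The Fefferman-Stein maximal inequality fails when $q$ is not constant. Since \cite{DHR09}, its role has been played by the convolution inequality
\begin{equation}\label{eq:DHR}
\norm{(\eta_{j,m}\ast f_j)_j}{\Xq}\le c\norm{(f_j)_j}{\Xq},\qquad \eta_{j,m}(x):=\frac{2^{jn}}{(1+2^j|x|)^{m}},
\end{equation}
where $X$ is a variable Lebesgue space in \cite{DHR09} and a variable Morrey space in \cite{CK20}. It is proved for bounded and globally log-H\"older continuous $q$, and the theory of the spaces has inherited this assumption: see \cite{Kem09,KV12,YZY15,AC16a,AC16b,CK21} and, recently, \cite{BXZ26}. One would expect some such assumption to be necessary, as it is for $p$. We prove that it is not. Our main results are the following.
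\renewcommand{\theenumi}{\Roman{enumi}}
\begin{enumerate}
\item Let $p$, $u$ and the weights $\w$ be as in \cite{CK21}, and let $q:\Rn\to(0,\infty]$ be \emph{any} measurable function bounded away from zero. Then $\EE{\q}$ does not depend on the resolution of unity, and it has the usual characterizations by Peetre maximal functions, local means, atoms and molecules (Corollary \ref{cor:peetre}, Theorems \ref{thm:analysis} and \ref{thm:synthesis}). The space determines $q$ almost everywhere (Corollary \ref{cor:distinct}).
\item Let $X$ be a function lattice, for instance $L_\p$ with $p$ merely measurable and $p^->0$, and let $q$ be measurable with $0<q^-\le q^+<\infty$. The Triebel-Lizorkin space built on $\Xq$ is independent of the resolution of unity \emph{if and only if}, for some $c$ and $\gamma$,
\begin{equation}\label{eq:dil}
\norm{\sum_Q\lambda_Q\chi_{tQ}}{X}\le c\,t^\gamma\norm{\sum_Q\lambda_Q\chi_Q}{X}
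\end{equation}
for all $t\ge1$ and all finite sums, with $\lambda_Q\ge0$, over cubes of side length at most $1$ (Theorem \ref{thm:iff}). In that case all the characterizations in (I) hold.
\item Let $1<q^-\le q^+<\infty$. Inequality \eqref{eq:DHR} holds in $X=L_p$ for all $1<p<\infty$ and $m>n$ if and only if the oscillation of $q$ satisfies a Carleson condition. The same condition characterizes the duality between $F^0_{p,\q}$ and $F^0_{p',q'(\cdot)}$ for all $p$ (Theorem \ref{thm:carleson}). It allows jumps and the modulus of continuity $1/\log\log(1/t)$, but no essentially larger modulus is sufficient (Corollary \ref{cor:loglog}).
\end{enumerate}
As far as we know, (I) is new even for $F^s_{p,\q}$ with $s$ and $p$ constant.

By (III), one cannot obtain (I) by extending \eqref{eq:DHR}. We use instead a pointwise estimate which holds for all $q$ at once. For the classical spaces it reads
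\begin{equation}\label{eq:intro}
\norm{\big(2^{js}(\varphi_j^*f)_a(x)\big)_j}{\ell_q}\le c\norm{\big(2^{js}\varphi_j(D)f(x)\big)_j}{\ell_q}+G(x),\qquad r\le q\le\infty,
\end{equation}
where $0<r<p<\infty$, $a>n/r$, and $G$ is independent of $q$ with $\norm{G}{L_p}\le c\norm{f}{F^s_{p,\infty}}$. We would like to point out \eqref{eq:intro} also to readers interested only in constant exponents. It shows that Peetre's maximal inequality holds on every measurable subset of $\Rn$, up to an error controlled by the weakest quasi-norm of the scale.

Behind \eqref{eq:intro} is Lemma \ref{lem:key}, a pointwise form of L\'epingle's inequality for adapted sequences \cite{Lep78}, whereas \eqref{eq:DHR} corresponds to Stein's inequality for arbitrary sequences \cite{Ste70}. The exponential process in its proof is modelled on Freedman's treatment of the conditional Borel-Cantelli lemma \cite{Fre73}. We replace expectations by an absorption argument which needs nothing but \eqref{eq:dil}.

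Concerning (II), inequality \eqref{eq:dil} is well known in $L_p$, $1\le p<\infty$, see \cite{Boj88}. Sufficient conditions for a theory over general lattices, in the form of maximal inequalities, were given by Hedberg and Netrusov \cite{HN07}, while in \cite{LYYSU13} the Peetre maximal function is built into the definition. Doubling measures, with constant exponents, were treated by Bownik \cite{Bow07}. For duality under log-H\"older assumptions we refer to \cite{Noi12,Dri15}.

\section{Preliminaries}

\subsection{General notation}
All function spaces are over $\Rn$. We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the relevant variables, and $A\approx B$ if $A\lesssim B\lesssim A$. We put $t_+:=\max\{t,0\}$, denote conjugate exponents by a prime, and write $\psi(D)f:=(\psi\hat f)^\vee$ for $\psi\in\Sn$ and $f\in\SSn$. The open ball with center $x$ and radius $\rho$ is $B_\rho(x)$.

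Cubes have sides parallel to the axes. A cube $Q$ has center $x_Q$ and side length $\ell(Q)$, $tQ$ is its concentric dilate, and $\avg f_Q$ is the mean value of $f$ on $Q$. For $\tau\in\{0,\frac13,\frac23\}^n$ and $j\in\Z$ let
\[
\D^\tau_j:=\{2^{-j}([0,1)^n+k+(-1)^j\tau):k\in\Z^n\},\qquad \D^\tau_+:=\bigcup_{j\ge0}\D_j^\tau .
\]
For fixed $\tau$, any two of these cubes are nested or disjoint. Each cube of side length at most $2^{-j-2}$ lies in a cube of $\D^\tau_j$ for some $\tau$. Therefore, with $E^\tau_jg:=\sum_{Q\in\D_j^\tau}\avg g_Q\chi_Q$, we have for $g\ge0$ and $m>0$
\begin{equation}\label{eq:grids}
\sum_\tau E^\tau_jg\lesssim\eta_{j,m}\ast g\lesssim\sum_{l=1}^\infty2^{-l(m-n)}\sum_\tau E^\tau_{j-l}g .
\end{equation}

By $\M$ we denote the Hardy-Littlewood maximal operator, and $\M_sg:=(\M|g|^s)^{1/s}$. We need some facts on $A_1$ weights, that is, weights with $\M v\lesssim v$ (see \cite[Chapter 7]{Duo01}). If $s>1$ and $0<\M_sg<\infty$ a.e., then $\M_sg\in A_1$, with a constant depending only on $n$ and $s$. If $v\in A_1$, then $\M$ is bounded on $L_t(v)$ for $t>1$, and for $s>1$ close to $1$
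\begin{equation}\label{eq:A1}
\M_sv\lesssim v,\qquad \frac{|E|}{|Q|}\lesssim\frac{v(E)}{v(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{1/s'}\quad\text{for }E\subset Q.
\end{equation}
These statements depend on $v$ only through its $A_1$ constant.

\subsection{Variable exponent Lebesgue spaces}
For measurable $p:\Rn\to(0,\infty]$, let $p^-$ and $p^+$ be its essential infimum and supremum. We write $p\in\calP$ if $p^->0$, and $L_\p$ is the corresponding Lebesgue space with the Luxemburg quasi-norm. We write $p\in\Plog$ if, in addition, for some $p_\infty$ and all $x,y$,
\[
\Big|\frac1{p(x)}-\frac1{p(y)}\Big|\lesssim\frac1{\log(e+1/|x-y|)},\qquad\Big|\frac1{p(x)}-\frac1{p_\infty}\Big|\lesssim\frac1{\log(e+|x|)}.
\]
For such $p$ one has
\begin{equation}\label{eq:chi}
\norm{\chi_{B_\rho(x)}}{L_\p}\approx\rho^{n/p(x)}\ \text{ if }\rho\le1,\qquad \norm{\chi_{B_\rho(x)}}{L_\p}\approx\rho^{n/p_\infty}\ \text{ if }\rho\ge1.
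\end{equation}
If moreover $p^->1$, then $\M$ is bounded on $L_\p$, and $\norm f{L_\p}$ is equivalent to the supremum of $\int|fg|$ over $\norm g{L_{p'(\cdot)}}=1$. For all this see \cite[Chapters 3 and 4]{DHHR11}.

\section{Function lattices and variable exponent Morrey spaces}

\begin{dfn}\label{dfn:lattice}
A function lattice $X$ is given by a functional $\norm{\cdot}{X}$ on the measurable functions, with values in $[0,\infty]$, such that:
\begin{itemize}
\item[(i)] it is homogeneous, vanishes only if $f=0$ a.e., is monotone in $|f|$, and $0\le f_k\uparrow f$ a.e. implies $\norm{f_k}X\uparrow\norm fX$;
\item[(ii)] there is $r_0>0$ such that $\norm f{X_r}:=\norm{|f|^{1/r}}X^r$ satisfies the triangle inequality for $0<r\le r_0$;
\item[(iii)] $\norm{(1+|\cdot|)^{-N}}X<\infty$ for some $N$.
\end{itemize}
We say that $X$ has the dilation property, with exponent $\gamma\ge n$, if \eqref{eq:dil} holds. For $q\in\calP$ we put
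\[
\norm{(f_j)_j}{\Xq}:=\norm{\Big(\sum_{j=0}^\infty|f_j|^\q\Big)^{1/\q}}X,
\]
with the supremum over $j$ at the points where $q(x)=\infty$.
\end{dfn}

From now on $X$ is a function lattice. By (i), Fatou's lemma holds in $X$, and functions of finite quasi-norm are finite a.e. By (ii), $\norm\cdot\Xq^r$ is countably subadditive for $r\le\min\{1,r_0,q^-\}$. It is enough to check \eqref{eq:dil} for cubes in $\D^0_+$, because each cube $Q$ contains a dyadic cube $Q'$ with $tQ\subset8tQ'$ for all $t\ge1$.

Every $L_\p$ with $p\in\calP$ is a function lattice. Our main example is the following one, which is $L_\p$ when $u=p$.

\begin{dfn}
Let
\begin{equation}\label{eq:pu}
p\in\Plog,\qquad u\in\calP,\qquad p(x)\le u(x)\le\sup u<\infty.
\end{equation}
The Morrey space $\Mup$ is given by the quasi-norm
\[
\norm f\Mup:=\sup_{x\in\Rn,\,\rho>0}\rho^{n\left(\frac1{u(x)}-\frac1{p(x)}\right)}\norm{f\chi_{B_\rho(x)}}{L_\p}.
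\]
\end{dfn}

Here $X_r=M^{u(\cdot)/r}_{\p/r}$, so (ii) holds with $r_0=p^-$. Property (iii) follows from \eqref{eq:chi} for $\rho\le1$, and from $(1+|\cdot|)^{-N}\in L_\p$ for $\rho\ge1$.

\begin{lem}\label{lem:morrey}
Assume \eqref{eq:pu}, and let $X=\Mup$ and $0<r<p^-$. There is a set $V_r$ of weights with uniformly bounded $A_1$ constants such that
\[
\norm fX^r\approx\sup_{v\in V_r}\int|f|^rv .
\]
In particular, $X_r$ has the dilation property with exponent $n$.
\end{lem}

\begin{proof}
The last statement follows from the first one and \eqref{eq:A1}. Dividing $p$ and $u$ by $r$, we may assume that $r=1<p^-$.

\underline{First step:} Let $\varepsilon:=1/(2\sup u)$ and $e(x):=1/u(x)-1/p(x)+1/p_\infty$. For $B=B_\rho(x)$ put $\Psi(B):=\rho^{n/u(x)}$ if $\rho\le1$, and $\Psi(B):=\rho^{n\max\{e(x),\varepsilon\}}$ if $\rho\ge1$. Then $\Psi(tB)\ge t^{n\varepsilon}\Psi(B)$ for $t\ge1$. We claim that
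\begin{equation}\label{eq:Psi}
\norm fX\approx\sup_B\Psi(B)\frac{\norm{f\chi_B}{L_\p}}{\norm{\chi_B}{L_\p}}.
\end{equation}
By \eqref{eq:chi}, we only have to bound the terms on the right with $\rho\ge1$ and $e(x)<\varepsilon$. Such points $x$ form a bounded set. Fix $x_0$ outside it. Then $B\subset B':=B_{C\rho}(x_0)$ with a fixed $C\ge1$, we have $\Psi(B)\le\Psi(B')$, and the norms of $\chi_B$ and $\chi_{B'}$ are equivalent. The term for $B'$ is $\lesssim\norm fX$, which proves the claim.

\underline{Second step:} Fix $1<s<(p')^-$ with $1/s'<\varepsilon$. Let $V_1$ consist of the weights
\[
v=\Psi(B)\norm{\chi_B}{L_\p}^{-1}\M_sg,\qquad g=g\chi_B,\quad\norm g{L_{p'(\cdot)}}=1 .
\]
Since $\M_sg\ge|g|$, \eqref{eq:Psi} gives $\norm fX\lesssim\sup_v\int|f|v$. Conversely, $\norm{\M_sg}{L_{p'(\cdot)}}\lesssim1$, so $\int_{2B}|f|v\lesssim\norm fX$. The same bound and \eqref{eq:chi} give $\avg{|g|^s}_B^{1/s}\lesssim\norm{\chi_B}{L_\p}/|B|$. Hence $v\lesssim2^{-ln/s}\Psi(B)/|B|$ outside $2^lB$, for $l\ge1$. By H\"older's inequality and \eqref{eq:Psi}, $\avg{|f|}_{B'}\lesssim\norm fX/\Psi(B')$ for every ball $B'$. Thus
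\[
\int_{\Rn\setminus2B}|f|v\lesssim\sum_{l\ge1}2^{ln/s'}\frac{\Psi(B)}{\Psi(2^{l+1}B)}\norm fX\lesssim\norm fX .\qedhere
\]
\end{proof}

Next we show that a weak form of the dilation property improves itself. For sparse operators, an improvement from $\ell_b$-sums to $\ell_1$-sums was obtained in \cite{SIN26}.

\begin{lem}\label{lem:self}
Suppose that, for some $0<a\le b<\infty$ and $N>0$,
\begin{equation}\label{eq:weakdil}
\norm{\Big(\sum_Q\lambda_Q^b\chi_{tQ}\Big)^{1/b}}X\lesssim t^N\norm{\Big(\sum_Q\lambda_Q^a\chi_Q\Big)^{1/a}}X
\end{equation}
for all $t\ge1$ and all finite sums over $Q\in\D^0_+$ with $\lambda_Q\ge0$. Then $X_r$ has the dilation property for every $0<r\le r_0$.
\end{lem}

\begin{proof}
\underline{First step:} For $k\in\Z$, let $\mathcal F_k\subset\D^0_+$ be a finite family of disjoint cubes, and put $\Gamma:=\sup_k2^k\chi_{\bigcup\mathcal F_k}$. We show that
\begin{equation}\label{eq:levels}
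\norm{\sum_k2^{kr}\sum_{Q\in\mathcal F_k}\chi_{tQ}}{X_r}\lesssim t^{N(b+r)}\norm{\Gamma^r}{X_r}.
\end{equation}
We may assume that only finitely many $\mathcal F_k$ are non-empty. For each $Q$ choose a cube $\hat Q$ in one of our grids with $tQ\subset\hat Q\subset16tQ$. After splitting the families into $3^n$ parts, we may assume that the grid is always the same. Let $h_k:=\sum_{Q\in\mathcal F_k}\chi_{\hat Q}$. Order $\mathcal F_k$ so that $\ell(\hat Q)$ does not increase, and let the rank of $Q$ be the number of cubes $Q'$, up to and including $Q$, with $\hat Q'\supset\hat Q$. The cubes $Q\in\mathcal F_k$ with $x\in\hat Q$ then have the ranks $1,\dots,h_k(x)$.

For $H\in\N$ and $i\in\N_0$ put $\Gamma_i:=\sup_k2^k\chi_{\{h_k>iH\}}$. Let $\lambda_Q$ be the largest $2^k$ such that $Q$ belongs to $\mathcal F_k$ with rank greater than $iH$, and $\lambda_Q:=0$ if there is none. Then
\[
\sum_Q\lambda_Q^b\chi_{16tQ}\ge H\,\Gamma_{i+1}^b,\qquad\sum_Q\lambda_Q^a\chi_Q\le\sum_k2^{ka}\chi_{\{h_k>iH\}}\lesssim\Gamma_i^a,
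\]
where we used that the cubes of $\mathcal F_k$ are disjoint. By \eqref{eq:weakdil}, we can choose $H\approx t^{Nb}$ so that $\norm{\Gamma_{i+1}}X\le\frac12\norm{\Gamma_i}X$ for all $i$. For $i=0$ the first sum is also $\ge\Gamma_0^b$ and the second one is $\lesssim\Gamma^a$, so $\norm{\Gamma_0}X\lesssim t^N\norm\Gamma X$. Now \eqref{eq:levels} follows from
\[
\sum_k2^{kr}h_k\le H\sum_{i\ge0}\sum_k2^{kr}\chi_{\{h_k>iH\}}\lesssim H\sum_{i\ge0}\Gamma_i^r .
\]

\underline{Second step:} Let $g=\sum_Q\lambda_Q\chi_Q$ be a finite sum over $\D_+^0$ with $\lambda_Q\ge0$, and let $\sigma_Q:=\sum_{Q'\supseteq Q}\lambda_{Q'}$. For $y>0$, the cubes of $\mathcal G(y):=\{Q:\sigma_Q-\lambda_Q<y\le\sigma_Q\}$ are disjoint and lie in $\{g\ge y\}$. Moreover,
\[
\sum_Q\lambda_Q\chi_{tQ}=\int_0^\infty\sum_{Q\in\mathcal G(y)}\chi_{tQ}\,dy=\int_1^{2^r}\sum_{k\in\Z}2^{kr}\sum_{Q\in\mathcal G(2^{kr}y)}\chi_{tQ}\,dy .
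\]
For each $y\in[1,2^r]$ we apply \eqref{eq:levels} to $\mathcal F_k=\mathcal G(2^{kr}y)$, for which $\Gamma^r\le g$. The integrand takes values in a finite dimensional subspace of $X_r$, and the triangle inequality for the integral finishes the proof.
\end{proof}

\section{A convolution inequality for measurable exponents}

Fix $\tau$ and integers $\nu_0<\nu_1<\dots<\nu_J$. We call $(f_j)_{j=1}^J$ \emph{adapted} if each $f_j$ is a finite non-negative linear combination of characteristic functions of cubes in $\D^\tau_{\nu_j}$. We write $T_j:=E^\tau_{\nu_{j-1}}$. The following lemma is the key to the paper.

\begin{lem}\label{lem:key}
Let $X$ satisfy the triangle inequality, and let $A\ge1$ be such that
\begin{equation}\label{eq:hyp}
\norm{\sum_jT_ja_j}X\le A\norm{\sum_ja_j}X\quad\text{for all adapted }(a_j)_j.
\end{equation}
Then for each adapted $(f_j)_j$ there is $G\ge0$ with $\norm GX\le128A\norm{\sup_jf_j}X$ and
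\[
\norm{(T_jf_j(x))_j}{\ell_q}\le16A\norm{(f_j(x))_j}{\ell_q}+G(x)\quad\text{for all }x\in\Rn,\ q\in[1,\infty].
\]
\end{lem}

\begin{proof}
At the cost of a factor $2$, we round the positive values of $f_j$ up to powers of $2$. Then $f_j=\sum_k2^k\xi_{j,k}$ with $\xi_{j,k}:=\chi_{\{f_j=2^k\}}$, where $k$ runs over a finite set. Put
\[
\pi_{j,k}:=T_j\xi_{j,k},\qquad h_k:=\sum_j\xi_{j,k},\qquad\tilde h_k:=\sum_j\pi_{j,k}.
\]
Note that $\sum_k\pi_{j,k}\le1$.

\underline{First step:} Define positive functions $U_{j,k}$ by
\[
U_{0,k}:=1,\qquad U_{j,k}:=U_{j-1,k}\Big(1+\frac{\pi_{j,k}}{4A}-\frac{\xi_{j,k}}2\Big),
\]
and let $W:=\sum_k2^k(U_{J,k}-1)_+$. We claim that $\norm WX\le4\norm{\sup_jf_j}X$.

The function $U_{j-1,k}$ is constant on the cubes of $\D^\tau_{\nu_{j-1}}$. Hence $a_j:=\sum_k2^kU_{j-1,k}\xi_{j,k}$ defines an adapted sequence, and $T_ja_j=\sum_k2^kU_{j-1,k}\pi_{j,k}$. By telescoping,
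\[
\sum_k2^k(U_{J,k}-1)=\frac1{4A}\sum_jT_ja_j-\frac12\sum_ja_j .
\]
Where $h_k=0$ we have $U_{J,k}\ge1$, so $\sum_k2^k(1-U_{J,k})_+\le\sum_k2^k\chi_{\{h_k\ge1\}}\le2\sup_jf_j$. Therefore
\[
Z:=W+\frac12\sum_ja_j\le2\sup_jf_j+\frac1{4A}\sum_jT_ja_j .
\]
By \eqref{eq:hyp}, the norm of the last term is at most $\frac14\norm{\sum_ja_j}X\le\frac12\norm ZX$. As $Z$ is bounded with bounded support, its norm is finite. We get $\norm ZX\le4\norm{\sup_jf_j}X$, and the claim follows.

\underline{Second step:} For $y\in[0,1]$ and $\xi\in\{0,1\}$ we have $1+y-\xi/2\ge(1+y)2^{-\xi}\ge2^{y-\xi}$. Thus $\tilde h_k/(4A)-h_k\le\log_2U_{J,k}\le2(U_{J,k}-1)_+$.

Fix $x$ and let $I$ be the set of those $k$ with $\tilde h_k(x)\le8Ah_k(x)$. All functions below are evaluated at $x$. For $k\notin I$ the last inequality gives $\tilde h_k\le16A(U_{J,k}-1)_+$, whence
\[
\sum_j\sum_{k\notin I}2^k\pi_{j,k}\le16AW .
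\]
For $1\le q<\infty$, Jensen's inequality gives
\[
\sum_j\Big(\sum_{k\in I}2^k\pi_{j,k}\Big)^q\le\sum_{k\in I}2^{kq}\tilde h_k\le8A\sum_k2^{kq}h_k=8A\sum_jf_j^q .
\]
Since $T_jf_j=\sum_k2^k\pi_{j,k}$, we obtain $\norm{(T_jf_j)_j}{\ell_q}\le8A\norm{(f_j)_j}{\ell_q}+16AW$. The case $q=\infty$ follows in the limit.
\end{proof}

For $f\ge0$ and $\nu\in\Z$ put
\[
I_\nu f(x):=\inf\{f(y):|x-y|_\infty<2^{-\nu}\}.
\]
This function is upper semicontinuous, hence measurable. Our substitute for \eqref{eq:DHR} has such an infimum on its left-hand side.

\begin{thm}\label{thm:conv}
Let $0<r\le r_0$, and let $X_r$ have the dilation property with exponent $\gamma$. Let $m>\gamma$ and $\kappa\in\N_0$. There is $c>0$ with the following property. For each sequence $(f_j)_{j\in\N_0}$ of non-negative measurable functions there is $G\ge0$ such that $\norm GX\le c\norm{\sup_jf_j}X$ and
\[
\norm{\big((\eta_{j,m}\ast I_{j+\kappa}f_j^r)^{1/r}(x)\big)_j}{\ell_q}\le c\norm{(f_j(x))_j}{\ell_q}+G(x)
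\]
for all $x\in\Rn$ and $q\in[r,\infty]$.
\end{thm}

\begin{proof}
Passing to $X_r$, $f_j^r$ and $q/r$, we may assume that $r=1$. For each $\tau$ let $f_j^\tau:=\sum_{Q\in\D^\tau_{j+\kappa}}(\inf_Qf_j)\chi_Q$, so that $I_{j+\kappa}f_j\le f_j^\tau\le f_j$.

Fix $l\ge1$, and let $j$ run through one residue class modulo $l+\kappa$. Then $j-l$ is the term preceding $j+\kappa$ in the progression of the levels $j+\kappa$. For $Q\in\D_{j+\kappa}^\tau$ we have
\[
E^\tau_{j-l}\chi_Q\le2^{-(l+\kappa)n}\chi_{2^{l+\kappa+1}Q}.
\]
So \eqref{eq:hyp} holds for these levels with $A\approx2^{l(\gamma-n)}$. We apply Lemma \ref{lem:key} to finite adapted sequences increasing to $(f_j^\tau)_j$, and take the lower limit of the resulting functions $G$. Adding over the $l+\kappa$ residue classes and using Fatou's lemma, we get
\[
\norm{(E^\tau_{j-l}f_j^\tau(x))_{j\ge0}}{\ell_q}\lesssim l\,2^{l(\gamma-n)}\Big(\norm{(f_j(x))_j}{\ell_q}+G_{l,\tau}(x)\Big)
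\]
with $\norm{G_{l,\tau}}X\le\norm{\sup_jf_j}X$. The theorem follows from \eqref{eq:grids}, since $\sum_ll\,2^{-l(m-\gamma)}<\infty$.
\end{proof}

\begin{cor}\label{cor:step}
Let $r$ and $m$ be as in Theorem \ref{thm:conv}, and let $q\in\calP$ with $q^-\ge r$. If each $f_j\ge0$ is constant on the cubes of some translate of $\D^0_j$, then
\[
\norm{\big((\eta_{j,m}\ast f_j^r)^{1/r}\big)_j}\Xq\lesssim\norm{(f_j)_j}\Xq .
\]
\end{cor}

\begin{proof}
For each of those cubes $Q$ we have $I_{j+2}f_j^r=f_j^r$ on $\frac12Q$. Hence $\eta_{j,m}\ast f_j^r\lesssim\eta_{j,m}\ast I_{j+2}f_j^r$. Use Theorem \ref{thm:conv} with $q=q(x)$ at the point $x$, and note that $\sup_jf_j(x)\le\norm{(f_j(x))_j}{\ell_{q(x)}}$.
\end{proof}

\begin{cor}\label{cor:powers}
Let $0<r\le r_0$. Then $X$ has the dilation property if and only if $X_r$ has it. In particular, $\Mup$ has it under \eqref{eq:pu}.
\end{cor}

\begin{proof}
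Both properties are cases of \eqref{eq:weakdil}. By Lemma \ref{lem:self}, it remains to deduce the property for $X$ from that for $X_r$ with $r\le1$. Given $f_j=\sum_{Q\in\D^0_j}\lambda_Q\chi_Q$, we have $(\sum_{Q\in\D_j^0}\lambda_Q\chi_{tQ})^r\lesssim t^m\eta_{j,m}\ast f_j^r$. Now apply Corollary \ref{cor:step} with $q=1$.
\end{proof}

\section{2-microlocal spaces and their maximal function characterization}

We use the same resolutions of unity and the same weights as \cite{CK21}.

\begin{dfn}
{\rm(i)} A pair $\varphi_0,\varphi\in\Sn$ is admissible if $\supp\varphi_0\subset\{|\xi|\le2\}$, $\supp\varphi\subset\{\frac12\le|\xi|\le2\}$, $\varphi_0\ne0$ on $\{|\xi|\le\frac53\}$ and $\varphi\ne0$ on $\{\frac35\le|\xi|\le\frac53\}$. We put $\varphi_j:=\varphi(2^{-j}\cdot)$ for $j\ge1$.

{\rm(ii)} A sequence $\w=(w_j)_{j\in\N_0}$ of positive measurable functions is admissible if, for some $\alpha\ge0$ and $\alpha_1\le\alpha_2$,
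\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x).
\]

{\rm(iii)} For such a pair, such a sequence and $q\in\calP$, the space $\FX$ consists of all $f\in\SSn$ with
\[
\norm f\FX:=\norm{(w_j\,\varphi_j(D)f)_j}\Xq<\infty .
\]
For $X=\Mup$ it is denoted by $\EE\q$, and for $X=L_p$ and $w_j=1$ by $F^0_{p,\q}$.
\end{dfn}

The spaces $F^{s(\cdot)}_{\p,\q}$ correspond to $X=L_\p$ and $w_j=2^{js(\cdot)}$, with $s$ locally log-H\"older continuous. From now on $\w$ is admissible and $R\in\N_0$ is fixed with $R>\alpha_2$.

By a \emph{system} we mean a sequence $(\psi_j)_{j\in\N_0}$ with $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$, where $\psi_0,\psi\in\Sn$ and $D^\beta\psi(0)=0$ for $|\beta|<R$. It is \emph{Tauberian} if, for some $\varepsilon>0$, $\psi_0\ne0$ on $\{|\xi|\le\varepsilon\}$ and $\psi\ne0$ on $\{\varepsilon/2\le|\xi|\le\varepsilon\}$. This covers admissible pairs as well as local means. Dividing a suitable smooth dyadic partition of unity by a Tauberian system, one gets a system $(\varrho_j)_j$ with
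\begin{equation}\label{eq:calderon}
\varrho_0\in C_c^\infty(\Rn),\qquad\varrho\in C_c^\infty(\Rn\setminus\{0\}),\qquad\sum_{j\ge0}\varrho_j\psi_j=1 .
\end{equation}
The Peetre maximal functions of a system are
\[
(\psi_j^*f)_a(x):=\sup_{y\in\Rn}\frac{|\psi_j(D)f(y)|}{(1+2^j|x-y|)^a}.
\]

\begin{thm}\label{thm:pointwise}
Let $0<r\le r_0$, let $X_r$ have the dilation property with exponent $\gamma$, and let $a>\gamma/r+\alpha$. Let $(\phi_j)_j$ be a system and $(\psi_j)_j$ a Tauberian system. There is $c>0$ with the following property. For each $f\in\SSn$ there is $G\ge0$ such that $\norm GX\le c\norm{\sup_jw_j|\psi_j(D)f|}X$ and, for a.e. $x$ and all $q\in[r,\infty]$,
\[
\norm{\big(w_j(x)(\phi_j^*f)_a(x)\big)_j}{\ell_q}\le c\norm{\big(w_j(x)\psi_j(D)f(x)\big)_j}{\ell_q}+G(x).
\]
\end{thm}

The first and third steps of the proof follow the scheme of Rychkov \cite{Ryc99}. The second one produces the infimum required by Theorem \ref{thm:conv}. For band-limited functions, infima over small cubes were already used in \cite{FJ90}.

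\begin{proof}
Let $b:=a-\alpha$ and $f_k:=w_k|\psi_k(D)f|$. We may assume that $\norm{\sup_kf_k}X<\infty$. Put
\[
P_j\phi(x):=\sup_y\frac{w_j(y)|\phi_j(D)f(y)|}{(1+2^j|x-y|)^b},\qquad H_k^\kappa:=(\eta_{k,br}\ast I_{k+\kappa}f_k^r)^{1/r}.
\]
Then $w_j(\phi_j^*f)_a\lesssim P_j\phi$. Let $\delta:=(R-\alpha_2)/2$ and $S>0$. Put $\omega_i:=2^{i\delta}$ for $i\le0$ and $\omega_i:=2^{-iS}$ for $i\ge0$, so that $\omega_i\omega_{i'}\le\omega_{i+i'}$. Finally let
\[
\tilde P_j:=\sup_{k\ge0}\omega_{k-j}P_k\psi .
\]
In the first two steps the constants depend on $b$ and $S$, but not on $f$.

\underline{First step:} We show that, for every system $(\phi_j)_j$,
\begin{equation}\label{eq:change}
P_j\phi\lesssim\tilde P_j .
\end{equation}
By \eqref{eq:calderon}, $\phi_j(D)f=\sum_kK_{j,k}\ast\psi_k(D)f$ pointwise, where $K_{j,k}$ is the kernel of $(\phi_j\varrho_k)(D)$. The functions $(\phi_j\varrho_k)(2^k\cdot)$ are supported in a fixed ball. Each of their derivatives is $O(2^{-(j-k)R})$ for $k\le j$, and $O(2^{-(k-j)N})$ for $k>j$ and any $N$. Hence $\int|K_{j,k}(z)|(1+2^k|z|)^{b+\alpha}dz$ obeys the same bounds. We combine this with
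\begin{gather*}
w_j(y)\lesssim\max\{2^{(j-k)\alpha_1},2^{(j-k)\alpha_2}\}\,w_k(y-z)(1+2^k|z|)^\alpha,\\
1+2^k|x-y+z|\le2^{(k-j)_+}(1+2^j|x-y|)(1+2^k|z|).
\end{gather*}
For large $N$ we get $P_j\phi\lesssim\sum_k\omega_{k-j}^2P_k\psi$, which implies \eqref{eq:change}.

\underline{Second step:} We show that there is $\kappa\in\N$, independent of $f$, $j$ and $x$, such that
\begin{equation}\label{eq:erode}
\tilde P_j(x)\lesssim\sup_k\omega_{k-j}H_k^\kappa(x)\qquad\text{whenever }\tilde P_j(x)<\infty .
\end{equation}
Let $0<\tilde P_j(x)<\infty$. Choose $k$ and $y$ such that $A:=f_k(y)(1+2^k|x-y|)^{-b}$ satisfies $\tilde P_j(x)\le2\omega_{k-j}A$. From $\omega_{l-k}\omega_{k-j}\le\omega_{l-j}$ we get $\tilde P_k(x)\le2A$. We apply \eqref{eq:change} at the level $k$ to the systems generated by $\xi_i\psi_0$ and $\xi_i\psi$, $1\le i\le n$. For $|z-y|_\infty\le2^{-k}$ we have $w_k(z)\approx w_k(y)$, and we obtain
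\[
2^{-k}|\nabla\psi_k(D)f(z)|\lesssim A\,\frac{(1+2^k|x-z|)^b}{w_k(z)}\approx|\psi_k(D)f(y)| .
\]
By the mean value theorem, there is $\kappa$ such that $f_k(z)\gtrsim f_k(y)$ for $|z-y|_\infty\le2^{1-k-\kappa}$. So $I_{k+\kappa}f_k^r(z)\gtrsim f_k(y)^r$ for $|z-y|_\infty\le2^{-k-\kappa}$. Integrating over these $z$ gives $H_k^\kappa(x)\gtrsim A$, and \eqref{eq:erode} follows.

\underline{Third step:} We remove the finiteness assumption. Since $f$ is tempered, $f_k(y)\le c_f2^{kN}(1+|y|)^N$ for some $N\ge b$. If we replace both $b$ and $S$ by $N$, then $\tilde P_j$ is finite everywhere. We use \eqref{eq:erode} with these parameters at the point $y$. As $\eta_{k,Nr}\le\eta_{k,br}$, this gives
\[
f_j(y)\le c_f'\sup_k2^{-(k-j)_+N}H_k^{\kappa'}(y),
\]
where $H^{\kappa'}_k$ is formed with the original $b$, and $c_f'$ and $\kappa'$ depend on $f$. Now $H_k^{\kappa'}(y)\le2^{(k-j)_+b}(1+2^j|x-y|)^bH_k^{\kappa'}(x)$. So, for the original $b$,
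\[
\sup_jP_j\psi(x)\le c_f'\sup_kH_k^{\kappa'}(x).
\]
Since $br>\gamma$, the right-hand side is finite a.e. by Theorem \ref{thm:conv} with $q=\infty$.

\underline{Fourth step:} We take $S=\delta$. By the previous steps, for a.e. $x$ and all $j$,
\[
w_j(x)(\phi_j^*f)_a(x)\lesssim\sup_k2^{-|k-j|\delta}H_k^\kappa(x),
\]
with $\kappa$ and the constant independent of $f$. For $q\ge r$, the $\ell_q$ quasi-norm in $j$ of the right-hand side is at most $(\sum_{i\in\Z}2^{-|i|\delta r})^{1/r}\norm{(H_k^\kappa(x))_k}{\ell_q}$. It remains to apply Theorem \ref{thm:conv}.
\end{proof}

\begin{cor}\label{cor:peetre}
Let $X$ have the dilation property and let $q\in\calP$. Then $\FX$ does not depend on the admissible pair, up to equivalent quasi-norms. For every Tauberian system $(\psi_j)_j$ and all large $a$,
\[
\norm f\FX\approx\norm{(w_j\,\psi_j(D)f)_j}\Xq\approx\norm{(w_j(\psi_j^*f)_a)_j}\Xq,\qquad f\in\SSn .
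\]
For an arbitrary system, the last expression is still $\lesssim\norm f\FX$. Under \eqref{eq:pu}, all this holds for $\EE\q$ with $a>n/\min\{p^-,q^-\}+\alpha$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:powers}, Theorem \ref{thm:pointwise} applies with any $r\le\min\{r_0,q^-\}$. We use it with $q=q(x)$ at the point $x$ and take the quasi-norm of $X$. Two Tauberian systems can be interchanged. For Morrey spaces we can take $\gamma=n$ and any $r<\min\{p^-,q^-\}$, by Lemma \ref{lem:morrey}.
\end{proof}

\section{Atomic and molecular characterizations}

With Corollaries \ref{cor:step} and \ref{cor:peetre} in place of \eqref{eq:DHR}, we can follow the route of \cite{FJ90,AC16b,CK21}. Let $Q_\num:=2^{-\nu}(m+[-\frac12,\frac12)^n)$ for $\nu\in\N_0$ and $m\in\Z^n$, and let $\chi_\num$ be its characteristic function.

\begin{dfn}
{\rm(i)} The space $\fX$ consists of the complex sequences $\lambda=(\lambda_\num)$ with
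\[
\norm\lambda\fX:=\norm{(\Lambda_\nu)_\nu}\Xq<\infty,\qquad\Lambda_\nu:=\sum_mw_\nu(2^{-\nu}m)|\lambda_\num|\chi_\num .
\]

{\rm(ii)} Let $K,L\in\N_0$, $M>0$ and $d>1$. Consider $C^K$-functions $\mu_\num$ with $\int x^\beta\mu_\num(x)\,dx=0$ for $|\beta|<L$ and $\nu\ge1$. They are $[K,L,M]$-molecules if
\[
|D^\beta\mu_\num(x)|\le2^{\nu|\beta|}(1+2^\nu|x-2^{-\nu}m|)^{-M}\quad\text{for }|\beta|\le K.
\]
They are $[K,L,d]$-atoms if $|D^\beta\mu_\num|\le2^{\nu|\beta|}\chi_{dQ_\num}$ for $|\beta|\le K$.
\end{dfn}

Up to a constant factor, atoms are molecules for every $M$.

\begin{thm}\label{thm:analysis}
Let $X$ have the dilation property, and let $q\in\calP$, $K,L\in\N_0$ and $d>1$. Each $f\in\FX$ can be written as $f=\sum_\nu\sum_m\lambda_\num a_\num$ in $\SSn$, with $[K,L,d]$-atoms $a_\num$ and $\norm\lambda\fX\lesssim\norm f\FX$.
\end{thm}

\begin{proof}
Take $\theta_0\in C_c^\infty(B_{(d-1)/2}(0))$ with non-zero integral. Let $\theta:=\Delta^N\theta_0$ with $2N\ge\max\{L,R\}$, and $\theta_\nu:=2^{\nu n}\theta(2^\nu\cdot)$ for $\nu\ge1$. The multipliers of the convolutions with $\theta_\nu$ form a Tauberian system. So $f=\sum_\nu\theta_\nu\ast\varrho_\nu(D)f$ in $\SSn$, by \eqref{eq:calderon}. Put
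\[
\lambda_\num:=C\sup_{Q_\num}|\varrho_\nu(D)f|,\qquad a_\num:=\lambda_\num^{-1}\,\theta_\nu\ast\big(\chi_\num\,\varrho_\nu(D)f\big),
\]
with $a_\num:=0$ if $\lambda_\num=0$. For large $C$ these are atoms. The sums over $m$ converge in $\SSn$ because $\varrho_\nu(D)f$ has polynomial growth. Finally, $\Lambda_\nu\lesssim w_\nu(\varrho_\nu^*f)_a$, and Corollary \ref{cor:peetre} gives the estimate.
\end{proof}

\begin{thm}\label{thm:synthesis}
Let $q\in\calP$ and $0<r\le\min\{1,r_0,q^-\}$, and let $X_r$ have the dilation property with exponent $\gamma$. Let $\lambda\in\fX$, and let $\mu_\num$ be $[K,L,M]$-molecules with
\[
K>\alpha_2,\qquad L>\frac\gamma r-n-\alpha_1,\qquad M>L+n+\alpha+\frac\gamma r .
\]
Then $f:=\sum_\num\lambda_\num\mu_\num$ converges unconditionally in $\SSn$, and $\norm f\FX\lesssim\norm\lambda\fX$. Under \eqref{eq:pu}, this holds for $\EE\q$ with $n/\min\{1,p^-,q^-\}$ in place of $\gamma/r$.
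\end{thm}

\begin{proof}
The last statement follows from the first one and Lemma \ref{lem:morrey}.

\underline{First step:} Choose $b$ with $\gamma/r<b<\min\{L+n+\alpha_1,M-L-n-\alpha\}$. By \cite[Lemma 7.2]{AC16b}, for $0\le N<M-L-n$,
\[
|\varphi_j(D)\mu_\num(x)|\lesssim2^{-(j-\nu)_+K-(\nu-j)_+(L+n)}\big(1+2^{\min\{j,\nu\}}|x-2^{-\nu}m|\big)^{-N}.
\]
With $N=b+\alpha$, the properties of $\w$ give
\begin{equation}\label{eq:Bj}
w_j(x)\sum_\num|\lambda_\num\,\varphi_j(D)\mu_\num(x)|\lesssim B_j(x),
\end{equation}
where
\[
B_j(x):=\sum_\num2^{-(j-\nu)_+(K-\alpha_2)-(\nu-j)_+(L+n+\alpha_1)}\frac{w_\nu(2^{-\nu}m)|\lambda_\num|}{(1+2^{\min\{j,\nu\}}|x-2^{-\nu}m|)^b}.
\]
Replacing $\min\{j,\nu\}$ by $\nu$ costs a factor $2^{(\nu-j)_+b}$. Since $r\le1$, we get
\[
B_j^r\lesssim\sum_\nu2^{-|j-\nu|\delta r}\,\eta_{\nu,br}\ast\Lambda_\nu^r,\qquad\delta:=\min\{K-\alpha_2,L+n+\alpha_1-b\}>0 .
\]
Young's inequality in $\ell_{q(x)/r}$ and Corollary \ref{cor:step} yield
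\begin{equation}\label{eq:Bnorm}
\norm{(B_j)_j}\Xq\lesssim\norm\lambda\fX .
\end{equation}

\underline{Second step:} By \eqref{eq:Bnorm}, there is $x_0\in Q_{0,0}$ with $\sup_jB_j(x_0)\lesssim\norm\lambda\fX$. Clearly $B_j(x)\le(1+2^j|x-x_0|)^bB_j(x_0)$ and $w_j(x)\gtrsim2^{j\alpha_1}(1+|x|)^{-\alpha}$. So the sum in \eqref{eq:Bj} is $\lesssim2^{j(b-\alpha_1)}(1+|x|)^{b+\alpha}\norm\lambda\fX$.

Let $\sum_j\varrho_j\varphi_j=1$ as in \eqref{eq:calderon}, and let $g\in\Sn$. For every $N$ we have $|\varrho_j(-D)g(x)|\le c_N(g)2^{-jN}(1+|x|)^{-N}$, where $c_N$ is a continuous seminorm on $\Sn$. Hence, for large $N$,
\begin{equation}\label{eq:Sprime}
\sum_\num\Big|\lambda_\num\int\mu_\num g\Big|\le\sum_j\int\sum_\num|\lambda_\num\,\varphi_j(D)\mu_\num|\,|\varrho_j(-D)g|\lesssim c_N(g)\norm\lambda\fX .
\end{equation}
This proves the convergence. It follows that $\varphi_j(D)f(x)=\sum_\num\lambda_\num\varphi_j(D)\mu_\num(x)$ for all $x$, and \eqref{eq:Bj} and \eqref{eq:Bnorm} give the estimate.
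\end{proof}

\begin{rem}
As in \cite{CK21}, these theorems imply $\Sn\hookrightarrow\FX\hookrightarrow\SSn$. Indeed, a Schwartz function is a multiple of a molecule with $\nu=0$, and the second embedding follows from Theorem \ref{thm:analysis} and \eqref{eq:Sprime}. By Fatou's lemma, $\FX$ is then complete.
\end{rem}

\section{Necessity of the dilation property}

\begin{thm}\label{thm:iff}
For a function lattice $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has the dilation property.
\item[(ii)] For every $q\in\calP$ and every admissible $\w$, any two admissible pairs give equivalent expressions $\norm\cdot\FX$ on $\SSn$.
\item[(iii)] For some $q\in\calP$ with $q^+<\infty$ and some admissible $\w$, any two admissible pairs give equivalent expressions $\norm\cdot\FX$ on $\Sn$.
\end{itemize}
\end{thm}

For the rest of the paper we fix an admissible pair such that $\varphi=1$ on $\{\frac35\le|\xi|\le\frac53\}$, $\varphi_0=1$ on $\{|\xi|\le\frac53\}$, $\supp\varphi\subset\{0.55\le|\xi|\le1.8\}$ and $\supp\varphi_0\subset\{|\xi|\le1.8\}$. Let $U$ be the closed ball with center $e_1$ and radius $1/20$. On $2^kU$ we have $\varphi_k=1$, and $\varphi_j=0$ for $j\neq k$. Let $\mathcal A$ be the set of finitely supported sequences $(g_j)_j\subset\Sn$ with $\supp\hat g_j\subset B_{2^j/40}(0)$. For such a sequence,
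\begin{equation}\label{eq:lacunary}
f:=\sum_je^{i2^jx_1}g_j\quad\text{satisfies}\quad\varphi_j(D)f=e^{i2^jx_1}g_j .
\end{equation}
We also fix $\zeta\in\Sn$ with $\zeta\ge0$, $\zeta\ge1$ on $[-1,1]^n$ and $\supp\hat\zeta\subset B_{1/40}(0)$.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
By Corollary \ref{cor:peetre}, we only have to show that (iii) implies (i). Let $r:=\min\{1,r_0,q^-\}$.

\underline{First step:} We show that there is $N$ such that, for all $(g_j)_j\in\mathcal A$ and $h\in\Rn$,
\begin{equation}\label{eq:translate}
\norm{(w_j\,g_j(\cdot+2^{-j}h))_j}\Xq\lesssim(1+|h|)^N\norm{(w_jg_j)_j}\Xq .
\end{equation}
Let $\sigma$ belong to the Fr\'echet space of smooth functions supported in $U$. Let $\mathcal N(\sigma)$ be the supremum of $\norm{(w_j\,\sigma(2^{-j}D)(e^{i2^jx_1}g_j))_j}\Xq$ over all $(g_j)_j\in\mathcal A$ with $\norm{(w_jg_j)_j}\Xq\le1$.

If $|\sigma|\le\frac12$, then $\varphi_0+\sigma$, $\varphi+\sigma$ is an admissible pair. Applying (iii) to the functions \eqref{eq:lacunary}, we see that $\mathcal N(\sigma)<\infty$. By homogeneity this holds for all $\sigma$. Moreover, $\mathcal N^r$ is subadditive, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem, $\mathcal N$ is bounded near $0$, that is, $\mathcal N(\sigma)\lesssim\norm\sigma{C^N}$ for some $N$. We get \eqref{eq:translate} by choosing $\sigma(\xi)=e^{ih\cdot\xi}\sigma_0(\xi)$ with $\sigma_0=1$ on $B_{1/40}(e_1)$.

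\underline{Second step:} Given finitely many $\lambda_Q\ge0$, $Q\in\D^0_+$, let
\[
\Theta(t):=\norm{\Big(\sum_{Q\in\D^0_j}\lambda_Q\chi_{tQ}\Big)_j}\Xq,\qquad N_1:=N+\alpha+\frac nr .
\]
We claim that $\Theta(t)\lesssim t^{N_1}\Theta(1)$ for $t\ge1$. For $s\in\N_0$, define an element of $\mathcal A$ by $g_j:=0$ for $j<s$ and
\begin{equation}\label{eq:bumps}
g_{j+s}(x):=\sum_{Q\in\D^0_j}\frac{\lambda_Q}{w_{j+s}(x_Q)}\,\zeta\big(2^{j+s}(x-x_Q)\big),\qquad j\ge0 .
\end{equation}
The constants below do not depend on $s$. If $x\in tQ$ and $Q\in\D_j^0$, then $w_{j+s}(x_Q)\lesssim(2^st)^\alpha w_{j+s}(x)$, and $2^{j+s}(x-x_Q)+h\in[-1,1]^n$ for some $h\in\Z^n$ with $|h|_\infty\le2^st$. Summing over all these $h$,
\[
\sum_{Q\in\D^0_j}\lambda_Q\chi_{tQ}\lesssim(2^st)^\alpha\sum_{|h|_\infty\le2^st}w_{j+s}\,g_{j+s}(\cdot+2^{-j-s}h).
\]
By \eqref{eq:translate},
\[
\Theta^*:=\sup_{t\ge1}t^{-N_1}\Theta(t)\lesssim2^{sN_1}\norm{(w_jg_j)_j}\Xq<\infty .
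\]
On the other hand, the rapid decay of $\zeta$ gives
\[
w_{j+s}\,g_{j+s}\lesssim\sum_{Q\in\D^0_j}\lambda_Q\Big(\chi_Q+\sum_{l\ge1}2^{-(s+l)(N_1+1)}\chi_{2^lQ}\Big),
\]
so that $\norm{(w_jg_j)_j}\Xq\lesssim\Theta(1)+2^{-s(N_1+1)}\Theta^*$. Altogether $\Theta^*\le c\,2^{sN_1}\Theta(1)+c\,2^{-s}\Theta^*$. Fixing a large $s$, we obtain the claim.

\underline{Third step:} Let $a:=q^-$ and $b:=\max\{1,q^+\}$. The left-hand side of \eqref{eq:weakdil} is at most $\Theta(t)$, and the quasi-norm on its right-hand side is at least $\Theta(1)$. So \eqref{eq:weakdil} holds, and Lemma \ref{lem:self} and Corollary \ref{cor:powers} give (i).
\end{proof}

\begin{rem}
(i) The dilation property forces the characteristic functions of adjacent small cubes of equal size to have equivalent quasi-norms. So a single jump of $p$ across a hyperplane makes $F^{s(\cdot)}_{\p,\q}$, $q^+<\infty$, depend on the admissible pair, while no irregularity of $q$ can have this effect.

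(ii) For a weighted space $X=L_p(v)$, $p<\infty$, we have $X_p=L_1(v)$. By Corollary \ref{cor:powers}, the dilation property means that $v(tQ)\lesssim t^\gamma v(Q)$ for some $\gamma$ and all $t\ge1$, $\ell(Q)\le1$. Thus a local form of the doubling condition used in \cite{Bow07} is necessary.

(iii) The assumption $q^+<\infty$ in Theorem \ref{thm:iff}(iii) cannot be dropped. The lattice $L_\infty$ violates \eqref{eq:dil} for $t=3$ and the cubes $[2^{-i},2^{1-i})^n$, but with $q=\infty$ it gives the spaces $B^s_{\infty,\infty}$.
\end{rem}

One might suspect that a rough exponent $q$ is harmless only because the space depends on some regularization of it. This is not the case.

\begin{cor}\label{cor:distinct}
Assume \eqref{eq:pu} and let $q_0,q_1\in\calP$. Then $\EE{q_0(\cdot)}\hookrightarrow\EE{q_1(\cdot)}$ if and only if $q_0\le q_1$ a.e.
\end{cor}

\begin{proof}
Only the necessity needs proof. Let $X=\Mup$, $r<\min\{1,p^-,q_0^-\}$, $P\in\D^0_i$ with $i\geq0$, and $J\in\N$. In \eqref{eq:bumps} take $s=0$, with $\lambda_Q=1$ for the cubes $Q\subset P$ of the levels $i\le j<i+J$ and $\lambda_Q=0$ otherwise. For these $j$ we have $\chi_P\lesssim w_jg_j\lesssim(\eta_{j,n+1}\ast\chi_P)^{1/r}$. Applying the embedding to \eqref{eq:lacunary} and using Corollary \ref{cor:step}, we get
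\[
\norm{J^{1/q_1(\cdot)}\chi_P}X\lesssim\norm{J^{1/q_0(\cdot)}\chi_P}X,
\]
uniformly in $P$ and $J$. If $q_0>q_1$ on a set of positive measure, there are $\vartheta_0<\vartheta_1$ such that $E:=\{1/q_0\le\vartheta_0,\ 1/q_1\ge\vartheta_1\}$ has positive measure. Let $P$ shrink to a density point of $E$. By Lemma \ref{lem:morrey} and \eqref{eq:A1}, we have $\norm{\chi_{P\cap E}}X\gtrsim\norm{\chi_P}X$ and $\norm{\chi_{P\setminus E}}X/\norm{\chi_P}X\to0$. So $J^{\vartheta_1}\lesssim J^{\vartheta_0}$ for all $J$, which is impossible.
\end{proof}

\section{The unrestricted convolution inequality and duality}

In this section $q\in\calP$ satisfies $1<q^-\le q^+<\infty$.

\begin{dfn}\label{dfn:carleson}
We call $q$ a Carleson exponent if for every $k>0$ and every $\tau$ there are $C\ge1$ and numbers $\beta_Q\in(0,1]$ and $q_Q\in[q^-,q^+]$, $Q\in\D^\tau_+$, such that
\[
\sum_{Q\in\D_+^\tau,\,Q\subset P}\beta_Q|Q|\le C|P|\quad\text{and}\quad\frac1{|P|}\int_P\beta_P^{-k|q(x)-q_P|}\,dx\le C\qquad\text{for all }P\in\D^\tau_+.
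\]
\end{dfn}

\begin{thm}\label{thm:carleson}
The following are equivalent.
\begin{itemize}
\item[(i)] $q$ is a Carleson exponent.
\item[(ii)] \eqref{eq:DHR} holds for all $m>n$ and all $X=\Mup$ with \eqref{eq:pu} and $p^->1$.
\item[(iii)] \eqref{eq:DHR} holds for all $m>n$ and all $X=L_p$ with constant $p\in(1,\infty)$.
\item[(iv)] For every constant $p\in(1,\infty)$ we have, for $f\in\Sn$,
\[
\norm f{F^0_{p,\q}}\approx\sup\Big\{\Big|\int fg\Big|:g\in\Sn,\ \norm g{F^0_{p',q'(\cdot)}}\le1\Big\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii). The other implications involve Stein's inequality
\begin{equation}\label{eq:stein}
\norm{(E_j^\tau f_j)_j}\Xq\lesssim\norm{(f_j)_j}\Xq .
\end{equation}
It is enough to check it for finitely many bounded $f_j\ge0$ with bounded supports.

\underline{First step:} We show that (i) implies (ii). Let $f_j,g_j\ge0$, and put $F(x):=\norm{(f_j(x))_j}{\ell_{q(x)}}$ and $G(x):=\norm{(g_j(x))_j}{\ell_{q'(x)}}$. We claim that, for every $s>1$ with $F^s$ and $G^s$ locally integrable,
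\begin{equation}\label{eq:sparse}
\sum_{j\ge0}\int g_j\,E_j^\tau f_j=\sum_{j\ge0}\sum_{Q\in\D^\tau_j}|Q|\avg{f_j}_Q\avg{g_j}_Q\lesssim\int\M_sF\,\M_sG .
\end{equation}

We use the usual principal cubes. The cubes of $\D^\tau_0$ are principal. If $P$ is principal, so are the maximal $Q\subset P$ in $\D^\tau_+$ with $\avg{F^s}_Q>4\avg{F^s}_P$ or $\avg{G^s}_Q>4\avg{G^s}_P$. They cover at most half of $P$, and the uncovered parts of different principal cubes are disjoint. Let $\mathcal C(P)$ be the set of cubes for which $P$ is the smallest principal cube containing them. It is enough to bound the contribution of $\mathcal C(P)$ by $c|P|\avg{F^s}_P^{1/s}\avg{G^s}_P^{1/s}$. If one of these means vanishes, so does the contribution. Otherwise we normalize both to be $\frac14$, so that $\avg{F^s}_Q\le1$ and $\avg{G^s}_Q\le1$ for $Q\in\mathcal C(P)$.

Take $\beta_Q$, $q_Q$ and $C$ from Definition \ref{dfn:carleson}, with $k\ge s'/(q^--1)$. Write $f_j=Fy_j$, where $\sum_jy_j^{\q}\le1$. For $Q\in\mathcal C(P)\cap\D_j^\tau$ and $a:=\avg{f_j}_Q\le1$ we show that
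\begin{equation}\label{eq:jensen}
a^{q_Q}\le\beta_Q+c\,\avg{Fy_j^\q}_Q .
\end{equation}
This is clear if $a\le\beta_Q$. Otherwise let $\varepsilon:=\frac12C^{-1/s'}$ and
\[
\theta(x):=\varepsilon\,a^{\frac{q_Q-1}{q(x)-1}}\le\varepsilon\,a\,\beta_Q^{-\frac{|q(x)-q_Q|}{q^--1}}.
\]
By H\"older's inequality, $\avg{F\theta}_Q\le a/2$. Moreover,
\[
y_j\le\theta+\theta^{1-\q}y_j^\q\le\theta+\varepsilon^{1-q^+}a^{1-q_Q}y_j^\q .
\]
Multiplying by $F$ and averaging over $Q$, we get \eqref{eq:jensen}. Summation gives
\[
\sum_j\sum_{Q\in\mathcal C(P)\cap\D_j^\tau}|Q|\avg{f_j}_Q^{q_Q}\le C|P|+c\int_PF\lesssim|P| .
\]
Since $|q'(x)-q_Q'|\lesssim|q(x)-q_Q|$, the same holds for $\avg{g_j}_Q^{q_Q'}$ if $k$ is large enough. Young's inequality now gives \eqref{eq:sparse}.

Let $v\in V_1$ be as in Lemma \ref{lem:morrey}. Choose $g_j$ with $G\le v$ and $\sum_jg_jE^\tau_jf_j=v\norm{(E_j^\tau f_j)_j}{\ell_\q}$ pointwise. If $s<p^-$ is close to $1$, then \eqref{eq:sparse} and \eqref{eq:A1} show that the left-hand side of \eqref{eq:stein} is $\lesssim\norm{\M_sF}X$. The operator $\M_s$ is bounded on $X$, by Lemma \ref{lem:morrey} with $s<r<p^-$. This proves \eqref{eq:stein}.

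Finally, $\norm{(E^\tau_{j-l}f_j)_j}\Xq\lesssim l\norm{(f_j)_j}\Xq$ for $l\ge1$. Here we use \eqref{eq:stein} for the terms with $j\ge l$, and bound each of the others by $c\,\M F$. Now (ii) follows from \eqref{eq:grids}.

\underline{Second step:} We show that (iii) implies (iv). The estimate $\gtrsim$ holds for every $q$, by the identity $\int fg=\sum_j\int\varphi_j(D)f\,\varrho_j(-D)g$, H\"older's inequality and Corollary \ref{cor:peetre}.

The spaces $L_p(\ell_\q)$ and $L_{p'}(\ell_{q'(\cdot)})$ norm each other. Hence \eqref{eq:DHR} holds in the second one as well. Also, there are finitely many bounded $g_j$ with bounded supports such that $\norm{(g_j)_j}{L_{p'}(\ell_{q'(\cdot)})}\le1$ and $|\sum_j\int g_j\,\varphi_j(D)f|\ge\frac12\norm f{F^0_{p,\q}}$. This sum equals $\int fg$ for $g:=\sum_j\varphi_j(-D)g_j\in\Sn$. Since $|\varphi_k(D)g|\lesssim\sum_{|j-k|\le1}\eta_{j,n+1}\ast|g_j|$, we have $\norm g{F^0_{p',q'(\cdot)}}\lesssim1$.

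\underline{Third step:} We show that the formula in (iv), for a given $p$, implies \eqref{eq:stein} in $X=L_p$. Use \eqref{eq:lacunary} with $g_j:=2^{jn}\zeta(2^j\cdot)\ast f_j\ge E_j^\tau f_j$. For $g\in\Sn$, Fubini's theorem gives
\[
\Big|\int fg\Big|\le\sum_j\int f_j\,|\phi(2^{-j}D)g|,\qquad\phi(\xi):=\int\zeta(z)e^{iz\cdot(e_1+\xi)}dz .
\]
As $\phi$ vanishes near $0$, the functions $\phi(2^{-j}\cdot)$ form a system. By H\"older's inequality and Corollary \ref{cor:peetre}, the sum is $\lesssim\norm{(f_j)_j}{L_p(\ell_\q)}\norm g{F^0_{p',q'(\cdot)}}$. Therefore $\norm{(g_j)_j}{L_p(\ell_\q)}=\norm f{F^0_{p,\q}}\lesssim\norm{(f_j)_j}{L_p(\ell_\q)}$.

\underline{Fourth step:} We show that (iv) implies (i). Fix $\tau$ and $p$. By the third step and duality, \eqref{eq:stein} holds in $L_p$ both for $q$ and for $q'$, with some constant $C_p\geq1$. Let $z:=1/q$, and let $z_Q$ be a median of $z$ on $Q$. Put $A:=2(4C_p)^p$ and
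\[
\mathcal B_i^\pm:=\big\{Q\in\D^\tau_+:\avg{2^{\pm ip(z-z_Q)}}_Q>A\big\},\qquad i\in\N_0 .
\]
We claim that
\begin{equation}\label{eq:packing}
\sum_{Q\in\mathcal B_i^\pm,\,Q\subset P}|Q|\le i\,2^{i+1}|P|,\qquad P\in\D^\tau_+ .
\end{equation}
Since $1/q'=1-z$, it is enough to treat $\mathcal B_i^+$. This family is empty for $i=0$, so let $i\ge1$ and $N:=2^i$. We split it into the $i$ classes defined by $\vartheta-1/i<z_Q\le\vartheta$, where $\vartheta\in\{1/i,2/i,\dots,1\}$. Fix a class and a cube $P$ in it. Let $\mathcal G_1:=\{P\}$, and let $\mathcal G_{l+1}$ consist of the maximal cubes of the class which are strictly contained in a cube of $\mathcal G_l$.

Let $f_j$ be the characteristic function of the part of $\{z\le\vartheta\}$ covered by the cubes in $\D^\tau_j\cap(\mathcal G_1\cup\dots\cup\mathcal G_N)$. Then $\norm{(f_j)_j}{L_p(\ell_\q)}^p\le N^{p\vartheta}|P|$. On each $Q\in\mathcal G_N$ we have $E_j^\tau f_j\ge\frac12$ for $N$ values of $j$, and $N^{z_Q}\ge N^\vartheta/2$. So \eqref{eq:stein} gives
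\[
4^{-p}AN^{p\vartheta}\sum_{Q\in\mathcal G_N}|Q|\le2^{-p}\sum_{Q\in\mathcal G_N}\int_QN^{pz(x)}dx\le C_p^pN^{p\vartheta}|P| .
\]
Thus $\mathcal G_N$ covers at most half of $P$. By iteration, the measures of the cubes of the class contained in $P$ add up to at most $2N|P|$. Passing to maximal cubes, the same holds for every $P\in\D^\tau_+$, and \eqref{eq:packing} follows.

For $Q\in\D_j^\tau$, let $i(Q)$ be the largest $i\in\{0,\dots,j\}$ with $Q\notin\mathcal B_i^+\cup\mathcal B_i^-$. Put $\beta_Q:=4^{-i(Q)}$ and $q_Q:=1/z_Q$. Either $i(Q)=j$ or $Q\in\mathcal B^+_{i(Q)+1}\cup\mathcal B^-_{i(Q)+1}$. So, by \eqref{eq:packing},
\[
\sum_{Q\subset P}\beta_Q|Q|\le\Big(\sum_{j\ge0}4^{-j}+\sum_{i\ge0}4^{-i}(i+1)2^{i+3}\Big)|P| .
\]
Also $\avg{\beta_Q^{-\frac p2|z-z_Q|}}_Q\le2A$. Since $|q-q_Q|\le(q^+)^2|z-z_Q|$ and $p$ is arbitrarily large, $q$ is a Carleson exponent.
\end{proof}

\begin{cor}\label{cor:loglog}
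Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$.
\begin{itemize}
\item[(i)] If $\limsup_{t\to0}\omega(t)\log\log(1/t)<\infty$, then every $q$ with $1<q^-\le q^+<\infty$ and $|q(x)-q(y)|\le\omega(|x-y|)$ is a Carleson exponent.
\item[(ii)] Otherwise there is $q:\Rn\to[\frac32,2]$ with $|q(x)-q(y)|\le\omega(|x-y|)$ such that \eqref{eq:DHR} fails for every $m>0$ and every $X$ with the dilation property, and the duality formula in Theorem \ref{thm:carleson} fails for every $p$.
\end{itemize}
\end{cor}

\begin{proof}
(i) On $Q\in\D_j^\tau$ the oscillation of $q$ is $\lesssim1/\log(j+2)$. So we can take $\beta_Q=(j+2)^{-2}$ and $q_Q=q(x_Q)$.

(ii) For $i\ge1$ let $P_i:=[2^{-i},2^{1-i})^n$, and choose integers $N_i\ge2i$ with $\omega(2^{-N_i})\log N_i\to\infty$. Let $\mathcal F_i$ be the set of the cubes of $\D^0_{N_i}$ contained in $P_i$. Let $O$ be the union of the interiors of all $\frac12Q$ with $Q\in\bigcup_i\mathcal F_i$, and put
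\[
q(x):=2-\min\big\{\tfrac12,\ \omega(\operatorname{dist}(x,\Rn\setminus O))\big\}.
\]
This function has the required modulus of continuity, since $\omega$ is subadditive.

Fix a large $i$. Let $f_j:=\chi_{P_i\setminus O}$ for the $J\approx N_i$ indices with $i\le j\le N_i$, and $f_j:=0$ otherwise. The right-hand side of \eqref{eq:stein} is at most $J^{1/2}\norm{\chi_{P_i}}X$. For these $j$ we have $E_j^0f_j\ge\frac12$ on $P_i$. On the set $E:=\bigcup_{Q\in\mathcal F_i}\frac14Q$ we have $1/q\ge\frac12+\omega(2^{-N_i})/32$, and $\norm{\chi_E}X\gtrsim\norm{\chi_{P_i}}X$ by \eqref{eq:dil}. So \eqref{eq:stein} would imply that $J^{\omega(2^{-N_i})/32}$ is bounded, which is false. Both assertions follow, by \eqref{eq:grids} and by the third step of the previous proof.
\end{proof}

\begin{rem}
Carleson exponents need not be continuous. If $q$ is constant on each side of a hyperplane, take $\beta_Q=1$ for the cubes meeting the hyperplane and $\beta_Q=\ell(Q)$ for the others. Note also that Theorem \ref{thm:carleson} concerns all $p$ simultaneously. We do not characterize the exponents $q$ for which \eqref{eq:DHR} holds in one given $L_p$, although Corollary \ref{cor:loglog} is sharp for each $p$.
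\end{rem}

\begin{thebibliography}{99}
\bibitem{Fre73} D. Freedman, \emph{Another note on the Borel-Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. 1 (1973), 910--925.
\end{thebibliography}

\end{document}
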